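\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ncpx}{N^{\mathrm{cpx}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\title[The correspondence theorem for line bundles over an elliptic curve]{An elementary proof of the correspondence theorem for line bundles over an elliptic curve}
\author{Claude}
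\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blomme's correspondence between complex curves in a $\CC P^1$-bundle over an elliptic curve and tropical curves in a cylinder, for absolute and relative counts. Curves are cut at the point constraints into rational pieces, which are glued back with the Schwarz lemma, and the number of solutions is the degree of an almost monomial map. We also show that for bundles of positive degree, non-simple tropical curves can meet generic constraints. The original statement then needs a correction, which comes out of the same proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\cL$ be a line bundle of degree $\delta\geqslant0$ on an elliptic curve $E$. In \cite{Blo}, T.~Blomme counts the curves of given genus and class in $\CC F=\PP(\cL\oplus\cO)$ that pass through general points and have given tangencies with the two distinguished sections. His results on these numbers rest on a correspondence theorem \cite[\S4.2]{Blo}, which identifies them with counts of tropical curves in a cylinder $\TT F$. This paper proves that theorem directly.

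\medskip
\textbf{Correspondence theorems.} The first such theorem is due to G.~Mikhalkin \cite{Mik}, for toric surfaces. The proof in \cite{Blo} degenerates $\CC F$ to a union of toric surfaces, and refers to T.~Nishinou and B.~Siebert \cite{NS} for the enumeration of prelog curves, of their log structures and of their deformations. Related results \cite{BGM,BS,BC} use degeneration formulas for virtual classes, and I.~Tyomkin's proof in arbitrary genus \cite{Tyo1} uses toric stacks.

\medskip
\textbf{Rational curves.} The shortest known proofs concern genus $0$, where curves have explicit parametrizations: see A.~Gross \cite{Gro}, D.~Ranganathan \cite{Ran} and Tyomkin \cite{Tyo2}. The last is the closest to ours. It finds the curves as a fiber of a perturbed morphism of tori, and names the lack of good coordinates as the obstacle in higher genus. The lifting of parametrized curves of positive genus was studied by D.~Speyer \cite{Spe} with uniformization, and by L.~Lang \cite{Lan} with differentials. Here we cut the curve at the point constraints, so that the coordinates of genus $0$ serve in every genus.

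\subsection{Results}

Fix a genus $g$, a bidegree $(d_1,d_2)$, partitions $\mu_0,\mu_\infty$ giving the tangencies at fixed points of the two sections, and partitions $\nu_0,\nu_\infty$ giving the free ones. Let $\Ncpx$ be the number of irreducible complex curves meeting general constraints, denoted by $N^{\delta,\mathrm{cpx}}_{g,(d_1,d_2)}(\mu_0,\mu_\infty,\nu_0,\nu_\infty)$ in \cite{Blo}. In the \emph{absolute} problem all tangencies are free and of order $1$. We call a problem \emph{exceptional} if there is only one tangency, it is free, and $g,d_1\geqslant2$. Absolute problems and problems with $\delta=0$ are never exceptional.

A tropical curve is \emph{simple} if it is trivalent and immersed. Only then is its multiplicity $m_\Gamma=\prod_Vm_V$ defined.

\begin{theom}[\ref{thm-main}]
Let the tropical constraints $\cP$ be generic.
\begin{enumerate}[label=(\roman*)]
\item If the tropical solutions are simple, then $\Ncpx=\sum_\Gamma m_\Gamma/I^{\mu_0+\mu_\infty}$. They are always simple when $\delta=0$.
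\item For every problem that is not exceptional, the same formula holds after cutting the solutions at $\cP$ and slightly moving the cut points.
\end{enumerate}
In particular, these tropical counts do not depend on $\cP$. The statements for reducible curves follow by taking products.
\end{theom}

\textbf{Comparison with the original statement.} Part (i) is the theorem of \cite{Blo} whenever the sum in it is defined. It is asserted there that the solutions are always simple, but this fails for $\delta>0$. Example \ref{ex-absolute} is an absolute problem in which the simple solutions give too small a total, and (ii) is the correction. In Example \ref{ex-exceptional}, which is exceptional, $\Ncpx=3$ while all multiplicities are even. So neither hypothesis can be dropped. We do not revisit the refined invariants or the floor diagrams of \cite{Blo}.

\medskip
\textbf{The proof.} There are three steps.
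\begin{itemize}[label=-]
\item Contracting a deformation of a curve with the area form gives a flow on the curve. Flows form a space whose dimension is the number of constraints, and this determines the shape of the solutions.
\item A complex solution is a union of spheres with round holes. The map on each of them is an explicit rational map, times a small correction given by a linear contraction.
\item The constraints become a square system, monomial up to units. Its degree is a sum of determinants, and these are the tropical multiplicities.
\end{itemize}
No polyhedral subdivision, log structure or virtual class is needed, and no result of \cite{Blo} is used. We also prove that $\Ncpx$ does not depend on the elliptic curve.

Several ideas are borrowed. The first step is a form of the normal sheaf bound \cite{CH} and of the Menelaus relation \cite{Mik2}. That the marked points cut a solution into trees is from \cite{Mik}, and the multiplicity is read as a determinant in \cite{GM}. The second step is Schwarz's alternating method on a Schottky domain. Coincident constraints are separated by a perturbation in \cite{GPS} and \cite{BGM}.

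\medskip
\textbf{Classical inputs.} We use the following facts.
\begin{itemize}[label=-]
\item After a base change, a meromorphic family of pointed curves or maps over a punctured disc has a stable limit \cite{FP}.
\item A family of stable curves with bijective Kodaira--Spencer map at a point is a universal deformation of the fiber, and this condition is open \cite[Ch.~XI]{ACG}.
\item $\overline M_{0,N}$ is a compact manifold. The smoothing parameters of the nodes are part of local coordinates, in which cross-ratios are monomials times units \cite{ACG}.
\item An immersion of a smooth curve with prescribed tangencies to a divisor has first order deformations in $H^0$, and obstructions in $H^1$, of its logarithmic normal bundle (compare \cite[\S2]{CH}).
\item The Tate curve extends properly over the disc, with a cycle of lines as special fiber \cite[VII]{DR}.
\end{itemize}

\subsection{Plan of the paper}

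Sections \ref{sec-complex} and \ref{sec-tropical} describe the complex and the tropical solutions. Section \ref{sec-corr} proves the theorem, and Section \ref{sec-examples} gives the two examples.

\medskip
\textit{Notations.} A partition $\mu$ has $\mu_i$ parts equal to $i$, and $|\mu|=\sum\mu_i$, $I^\mu=\prod i^{\mu_i}$. We put $I=I^{\mu_0+\mu_\infty}$. There are $k$ tangencies, of which $r=|\mu_0|+|\mu_\infty|$ are fixed, and $n=|\nu_0|+|\nu_\infty|+g-1$ point constraints $P_i$. Thus
\begin{equation}\label{eq-dim}
n+r=g+k-1.
\end{equation}
We label the free tangencies, which multiplies the complex and tropical counts by the same factor. If $d_1=0$, the only solutions are fibers and vertical lines, and they correspond to each other (multiple fibers and multiple lines are not counted). We therefore assume $d_1\geqslant1$.

\section{Complex setting}\label{sec-complex}

\subsection{Ruled surfaces and the enumerative problem}

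The surface $\CC F$ is the quotient of $\CC^*\times\CC P^1$ by
$$\varphi:(z,w)\longmapsto(\lambda z,\beta z^\delta w),\qquad |\lambda|>1,\quad\beta\in\CC^*.$$
It contains the sections $E_0=\{w=0\}$ and $E_\infty=\{w=\infty\}$, and carries the form $\Omega=\frac{dz}z\wedge\frac{dw}w$. If $\delta=0$, we always assume that $\cL^d$ is non-trivial for $1\leqslant d\leqslant d_1$. The remaining parameters $(\lambda,\beta)$ form a connected set.

A \emph{map} consists of a smooth connected curve $C$ of genus $g$, with $n$ marked points $p_i$ and a set $D$ of $k$ punctures, and of a morphism $f:C\to\CC F$ of degree $d_1$ over $E$ that meets $E_0\cup E_\infty$ exactly at the punctures, with the prescribed orders. Equivalently, $f$ is a cover $z:C\to E$ with a meromorphic section $w$ of $z^*\cL$. Then $g\geqslant1$. Also $k\geqslant1$, because $\cL^{d_1}$ is trivial if $z^*\cL$ is.

Evaluation at the marked points and at the fixed punctures takes values in $\CC F^n\times E^r$. The \emph{solutions} are the maps with a given evaluation $\cP$.

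\subsection{Flows on graphs}

Let $\Gamma$ be a finite connected graph with $k\geqslant1$ ends and first Betti number $g(\Gamma)$. A \emph{flow} is a function on half-edges that has sum zero at each vertex, and opposite values on the halves of each bounded edge. Flows form a space of dimension $g(\Gamma)+k-1$. It is spanned by the \emph{elementary} flows, which run along an embedded cycle or along an embedded path between two ends.

An edge is \emph{idle} if all flows vanish on it. This means that it cuts off a part of $\Gamma$ without ends, which we call its \emph{closed side}. In particular an end is idle only if $k=1$.

A vertex is \emph{flat} if it is at least trivalent and each flow vanishes on all or on none of its half-edges. An elementary flow uses at most two half-edges at a vertex, so all edges at a flat vertex are idle.

\begin{lem}\label{lem-flat}
Let $y$ be a non-zero real function on the vertices, supported on flat vertices. Assume that $y$ does not decrease along any bounded idle edge directed toward its closed side. Then $y\leqslant0$, the graph has a single end, and $y<0$ at the vertex of that end.
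\end{lem}

\begin{proof}
At a flat vertex, exactly one edge leads to the ends of $\Gamma$, and the others lead into their closed sides. From a vertex with $y>0$ we could follow edges of the second kind forever, which is absurd. From a vertex with $y<0$, follow edges of the first kind. The function stays negative until we reach an end, and this end is idle.
\end{proof}

\subsection{Curves through general constraints}

To control limits we also need \emph{nodal maps}. Such a map is a stable map $z:(C,p_i,D)\to E$ of genus $g$ and degree $d_1$, with a non-zero meromorphic section $w_V$ of $z^*\cL$ on each normalized component $C_V$. These sections have the prescribed orders at the punctures, opposite orders on the two branches of a node, equal values there if the order is $0$, and no other zero or pole. A component is \emph{contracted} if $(z,w_V)$ is constant on it.

Nodal maps form countably many smooth irreducible algebraic families with constant dual graph and orders. We take $\cP$ very general, so that only families with dominant evaluation contain solutions.

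Let $\xi$ be a tangent vector to the base of such a family. Pull $\Omega$ back to the total space, contract it with a lift of $\xi$, and restrict it to $C$. The resulting $1$-form $\psi_\xi$ does not depend on the lift. At a special point where $w_V$ has order $\kappa$, it has at most a simple pole, and
\begin{equation}\label{eq-res}
\operatorname{Res}\psi_\xi=\kappa\cdot\xi(\log z).
\end{equation}
Hence $\psi_\xi\in H^0(C,\omega_C(D))$.

\begin{lem}\label{lem-forms}
At a general point of a family with dominant evaluation, every section of $\omega_C(D)$ is some $\psi_\xi$. Moreover, a component of positive genus is not contracted, and it contains a marked point or is joined to one by contracted components.
\end{lem}

\begin{proof}
For each $i$, choose a non-contracted component that contains $p_i$ or is joined to it by contracted components. Its image contains $f(p_i)$. Enlarge the family by a point $p'_i$ moving freely on this component. Evaluation at the $p_i'$ and at the fixed punctures is dominant. At a general point it is therefore submersive, and $df(p'_i)\neq0$.

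Now $\psi_\xi(p'_i)$ is the pairing by $\Omega$ of the velocity of $f(p'_i)$ with $df(p'_i)$. Together with \eqref{eq-res}, this shows that the $n$ values at the $p'_i$ and the $r$ residues at the fixed punctures are independent on the space of forms $\psi_\xi$. So
\begin{equation}\label{eq-ineq}
n+r\leqslant h^0(\omega_C(D))=g+k-1.
\end{equation}
By \eqref{eq-dim} this is an equality. Thus every section is a $\psi_\xi$, and a section is determined by these values and residues. A non-zero holomorphic form on a component containing no $p'_i$ would contradict the last fact.
\end{proof}

The proof of \eqref{eq-ineq} does not use \eqref{eq-dim}, so it bounds the number of general constraints met by a curve of any genus and profile. For instance, in the absolute problem the branches are automatically transverse to $E_0\cup E_\infty$.

\begin{prop}\label{prop-rigid}
For very general $\cP$, the solutions are finite in number and have no first order deformation. Each of them deforms uniquely with $(\CC F,\cP)$. They are birational and pass once through each $P_i$, so their number is $\Ncpx$.
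\end{prop}

\begin{proof}
The forms $\psi_\xi$ vanish wherever $df$ vanishes outside $D$, whereas $\omega_C$ has no base point. By Lemma \ref{lem-forms}, no family of maps with such a critical point is dominant. So a solution is an immersion outside $D$, and $\Omega$ identifies its normal bundle $f^*T_{\CC F}(-\log(E_0+E_\infty))/T_C(-D)$ with $\omega_C(D)$. This bundle has no $H^1$. The space of maps is thus smooth over the parameters $(\lambda,\beta)$, of relative dimension $(g+k-1)+n=2n+r$. This is the dimension of the space of constraints, and Sard's theorem gives the first two claims.

If $f$ factors through a cover $C\to C'$, then \eqref{eq-ineq} for $C'$ forces $C'$ to have the same genus and as many punctures as $C$. As $g\geqslant1$, the cover is unramified, and as $k\geqslant1$, it has degree $1$. Finally, maps sending some $p_i$ to a singular point of the image depend on fewer than $2n+r$ parameters.
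\end{proof}

In an exceptional problem, call \emph{bouquet} a collection of at least two maps, of total genus $g$ and total degree $d_1$, that have one puncture each and send these to the same point of $E_0$. In other problems there are no bouquets.

\begin{prop}\label{prop-invariance}
If no surface of degree $\delta$ has a bouquet through very general points, then $\Ncpx$ is the same for all these surfaces.
\end{prop}

\begin{proof}
Fix $\CC F$ and a very general $\cP$. It suffices to show that for nearby data, all solutions are deformations of those for $(\CC F,\cP)$. Otherwise, by curve selection, there is a meromorphic family of solutions over a punctured disc, with data tending to $(\CC F,\cP)$, which does not converge to a solution.

Let $s$ be the parameter, and take the stable limit $C$ of the covers $z$. For each component there is an integer $y(V)$ such that $s^{y(V)}w$ restricts to a non-zero meromorphic section $w_V$. Near a node $\zeta\zeta'=s^\ell$, the section $w$ is $s^{-y(V)}\zeta^\kappa$ times a unit, so that $y(V')=y(V)-\kappa\ell$. We get a nodal map through $\cP$, and $y=0$ on the components with a marked point. The curve $C$ is singular, since the limit is not a solution.

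Apply Lemma \ref{lem-forms} to the family containing this nodal map. Every flow on the dual graph is the system of residues of a section of $\omega_C(D)$, so it has the form \eqref{eq-res}. In particular, nodes of order $0$ are idle.

Consider an idle node, with closed side $Z$ of degree $d$ over $E$. Adding the degrees of the $w_V$ shows that its order on $Z$ is $\delta d$. Suppose that $\delta d=0$. By the maximum principle $y$ is constant on $Z$, so all orders on $Z$ vanish and $z^*\cL$ is trivial there. By our assumption on $\cL$, the curve $Z$ is contracted. Its nodes are idle, its components are rational by Lemma \ref{lem-forms}, and it has at most one marked point. This contradicts stability. Hence $y$ increases strictly toward closed sides, no node has order $0$, and no component is contracted.

It follows that $y$ is not identically zero. A component with $y\neq0$ has no marked point, so it is rational. Then $z$ is constant on it, and it is a flat vertex by stability and \eqref{eq-res}. By Lemma \ref{lem-flat}, there is one puncture, $y<0$ on its component, and $y\leqslant0$ everywhere. This puncture is free, since the residue there always vanishes.

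Every node lies on a component with $y\ne0$, hence is idle. So the dual graph is a tree on which $y$ increases away from the puncture. The components with $y=0$ are its leaves. There are at least two of them, and $z$ is constant on the union of the other components. They form a bouquet through $\cP$.
\end{proof}

\section{Tropical setting}\label{sec-tropical}

\subsection{Tropical curves in a cylinder}

The cylinder $\TT F$ is the quotient of $\RR^2$ by
$$\varphi:(x,y)\longmapsto(x+l,\,y+\delta x-\alpha),\qquad0\leqslant\alpha<l.$$
If $\delta>0$ we take $\alpha=0$. If $\delta=0$ we assume $d\alpha\notin l\ZZ$ for $1\leqslant d\leqslant d_1$, which covers the case $\alpha\notin\QQ l$ of \cite{Blo}. The determinant of two tangent vectors, and the horizontal coordinate $u^x$ of a vector $u$, do not depend on the chart.

A \emph{tropical curve} is a map $h:\Gamma\to\TT F$ from a connected metric graph, affine with integer slope on each edge, with vertical ends, and whose outgoing slopes add up to zero at each vertex. Its \emph{degree} is the sum of the $|u^x|$ over the points of a general vertical line.

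A \emph{solution} is a tropical curve of degree $d_1$, with ends of the prescribed directions and weights, whose $n$ marked vertices and $r$ fixed ends have the positions given by $\cP$. We allow $\Gamma$ to be the dual graph of any stable curve of genus $g$ with $n$ marked points and $k$ punctures, so a priori $g(\Gamma)\leqslant g$. At a trivalent vertex, $m_V$ is the absolute determinant of two of the slopes. A solution is \emph{simple} if no edge is contracted, the marked vertices are bivalent, and the others are trivalent with $m_V\neq0$.

Lift the vertices to the strip $0\leqslant x<l$. The \emph{type} of a solution records the graph, the slopes in this chart, and how many times each edge crosses the side of the strip.

\begin{lem}\label{lem-height}
For a tropical curve of degree $d\leqslant d_1$, the total weight of the bottom ends exceeds that of the top ends by $\delta d$, and the curve is constant if it has no end. Solutions have finitely many types.
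\end{lem}

\begin{proof}
The function $H=y-\delta x(x-l)/2l+\alpha x/l$ is invariant under $\varphi$. On an edge of slope $u$ it satisfies $H''=-\delta(u^x)^2/l$, and its outgoing derivatives add up to zero at each vertex. Let $W$ be the weight of the top ends. Integration over $\{H>c\}$, for general $c$, gives
$$\sum_{H=c}|H'|=W+\frac\delta l\int_{H>c}(u^x)^2,\qquad\text{while}\qquad\int_\Gamma(u^x)^2=dl.$$
Letting $c\to-\infty$ proves the first claim. If there is no end, then $\delta d=0$ and $H'=0$ everywhere. For $d=0$ this means that all slopes vanish. For $\delta=0$ it means $u^x\alpha=-u^yl$ with $|u^x|\leqslant d_1$, and again $u=0$. Finally, for a solution we have $|u^x|\leqslant d_1$ and $|H'|\leqslant d_2+\delta d_1$, and each edge has horizontal extent at most $d_1l$. This bounds the type.
\end{proof}

In particular, we may assume $k\geqslant1$ on the tropical side too.

\subsection{Curves through generic constraints}

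Fix a type. The positions of the vertices, the lengths and $(l,\alpha)$ satisfy linear equations with integer coefficients. The space they define maps linearly to the space of data $(l,\alpha,\cP)$. \emph{Generic} data are those outside a suitable finite union of rational hyperplanes. We require that the $P_i$ be distinct, and that the data avoid the images of all such maps that are not onto. One more condition of this kind is added in Section \ref{sec-limit}. If $\delta>0$ or $\alpha\notin\QQ l$, generic configurations $\cP$ are open and dense.

\begin{prop}\label{prop-trop}
Let $h:\Gamma\to\TT F$ be a solution for generic data.
\begin{enumerate}[label=(\roman*)]
\item We have $g(\Gamma)=g$, no edge is contracted, and the marked vertices are bivalent. They cut $\Gamma$ into trees with one free end each.
\item If $\delta=0$, then $h$ is simple.
\item If $h$ is simple or the problem is not exceptional, no half-line of solutions of the same type starts at $h$.
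\end{enumerate}
\end{prop}

\begin{proof}
A \emph{deformation} $\xi$ of $h$ is a vector $\xi_V$ at each vertex, such that $\xi_{V'}-\xi_V\in\RR u_e$ along each edge $e$ of slope $u_e$. By balancing,
$$\psi_\xi(e)=\det(\xi_V,u_e)$$
is a flow. By genericity, $\xi$ can move the constraints arbitrarily. For each marked point, choose a non-contracted edge that is adjacent to it or joined to it by contracted edges. The values of $\psi_\xi$ on these $n$ edges and on the $r$ fixed ends are independent, so $n+r\leqslant g(\Gamma)+k-1$. Comparing with \eqref{eq-dim}, we find that $g(\Gamma)=g$, that \emph{every flow is some $\psi_\xi$}, and that a flow is determined by these $n+r$ values.

(i) The numbers $u_e^x$ form a flow, so they vanish on idle edges. Consider an idle edge, with closed side $Z$ of degree $d$. By Lemma \ref{lem-height} it leaves $Z$ with slope $(0,-\delta d)$, and $Z$ is contracted if $\delta d=0$. Contracted edges are idle, so in that case $Z$ would be a tree with at most one marked point, against stability. Hence $\delta d>0$. Thus no edge is contracted, and an idle edge goes up into its closed side. That side contains a cycle, since it carries a non-zero flow.

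Take $\xi$ that moves one marked vertex along its chosen edge and fixes the other constraints. Then $\psi_\xi=0$, so all edges at this vertex are parallel. An elementary flow through the chosen edge is then non-zero on all of them, and the vertex is bivalent.

A flow that vanishes at the marked points and on the fixed ends is zero. So the pieces cut out by the marked points are trees with at most one free end. Their number is the Euler characteristic $1-g+n=k-r$, which is the number of free ends.

(ii) If $\delta=0$, we have just seen that there is no idle edge. Let $V$ be unmarked, with slopes $u_1,\dots,u_v$. Some elementary flow $\psi_\xi$ passes through $V$, say by the first two half-edges. Then $u_3,\dots,u_v$ are parallel to $\xi_V\neq0$, and $u_1,u_2$ are not. This settles the case $v=3$.

If $v\geqslant4$, an elementary flow through the third half-edge uses all those parallel to it. So $v=4$ and $u_1$ is parallel to $u_2$, whence $u_1+u_2=0=u_3+u_4$. Splitting $V$ into two bivalent vertices therefore preserves all flows. But each resulting component has an end by Lemma \ref{lem-height}, so the splitting lowers the dimension of the space of flows by one. This is a contradiction.

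(iii) The direction of a half-line is a deformation $\xi\neq0$ that fixes the constraints and shortens no edge. Then $\psi_\xi=0$. If $\xi_V\ne0$, the vertex $V$ is unmarked and its edges are parallel to $\xi_V$. Hence $h$ is not simple, $V$ is flat, and $\xi_V$ is vertical. Lemma \ref{lem-flat} applies to the vertical coordinate of $\xi$. So there is a single end, free by (i), and its vertex is flat. This vertex is adjacent to at least two closed sides, each of positive genus and degree. The problem is exceptional.
\end{proof}

\subsection{Cutting at the marked points}

Cut a solution at its marked points, lift each tree to $\RR^2$, and prolong the cut edges to infinity. Each \emph{cut end} $j$ has a slope $u_j$ and starts at a point $b_j$. This point is sent to $\gamma_j(P_i)$, where $\gamma_j$ is a power of $\varphi$ and $P_i$ is taken in the strip. Fixed ends also come with an element $\gamma_j$. Let $M_j$ be the linear part of $\gamma_j$. The two cut ends $j,j'$ at a marked point satisfy
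\begin{equation}\label{eq-slopes}
M_j^{-1}u_j+M_{j'}^{-1}u_{j'}=0.
\end{equation}

The \emph{pattern} $G$ of the solution is the distribution of the ends among the trees, together with the $u_j$ and the $\gamma_j$, up to the choice of the lifts. There are finitely many patterns. They have no automorphisms, as the two edges at a marked point have opposite non-zero slopes. The lifted constraints form a vector $\cP_G\in\RR^{4n+r}$. The degree can be read from $G$ and $\cP_G$: by balancing, a tree without its cut ends meets a general line $x=c$ with multiplicity
\begin{equation}\label{eq-degree}
\sum_{j\,:\,x(b_j)>c}u_j^x.
\end{equation}

A \emph{forest} of pattern $G$ is any collection of rational tropical curves in $\RR^2$ with these ends, where the cut end $j$ starts at a marked vertex $b_j$. Forests of a combinatorial type $\Theta$ are parametrized by one point of $\RR^2$ per tree and by the lengths. Allowing zero lengths, we get a closed cone $\sigma_\Theta$. The positions of the $b_j$ and the abscissae of the fixed ends define an integer linear map
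$$\ev_\Theta:\sigma_\Theta\longrightarrow\RR^{4n+r}.$$
The cone has dimension $4n+r$ if $\Theta$ is \emph{maximal}, meaning that the $b_j$ are bivalent and the other vertices trivalent. Otherwise its dimension is smaller.

A forest over $\cP_G$ glues back to a solution. By Proposition \ref{prop-trop}(i) its vertices $b_j$ are bivalent, and such forests are exactly the solutions of pattern $G$.

\begin{lem}\label{lem-det}
If $\Theta$ is maximal, then $|\det\ev_\Theta|=\frac1I\prod_Vm_V$.
\end{lem}

\begin{proof}
It suffices to treat one tree. If it is a line, both sides are $1$. Otherwise, expanding along the column of the edge leading to $b_j$ replaces the two rows of $b_j$ by the single row $\det(u_j,\cdot)$. The row of a fixed end takes the same form once multiplied by its weight. So we must show that these moments of the non-free ends have determinant $\pm\prod m_V$.

Choose as base point a vertex $V$ adjacent to two non-free ends. Their two rows involve only the position of $V$, and give the factor $m_V$. What remains is the determinant for the tree without these two ends, in which $V$ is a fixed point on the third edge. We conclude by induction.
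\end{proof}

\begin{defi}
Choose a general $\cP'\in\RR^{4n+r}$ close to $\cP_G$. The \emph{perturbed count} $m(G)$ is the sum of $\frac1I\prod_Vm_V$ over the forests of pattern $G$ with evaluation $\cP'$.
\end{defi}

If all solutions are simple, each of them moves uniquely to $\cP'$ by Lemma \ref{lem-det}, and no other cone has $\cP_G$ in its image. In that case $\sum_Gm(G)=\frac1I\sum_\Gamma m_\Gamma$.

\section{Correspondence theorem}\label{sec-corr}

\subsection{Statement}

\begin{theo}\label{thm-main}
Let $\CC F$ and $\TT F$ have the same degree $\delta$, and let the tropical data be generic.
\begin{enumerate}[label=(\roman*)]
\item If all tropical solutions are simple, as is always the case for $\delta=0$, then $\Ncpx=\frac1I\sum_\Gamma m_\Gamma$.
\item If the problem is not exceptional, then $\Ncpx=\sum_Gm(G)$.
\end{enumerate}
Both statements hold for the counts that include reducible curves. For these, we assume in (ii) that no part of $\nu_0$ equals $\delta d$ with $2\leqslant d\leqslant d_1$, which is automatic in the absolute case.
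\end{theo}

From now on we assume the hypothesis of (i) or of (ii), and we prove $\Ncpx=\sum_Gm(G)$.

\subsection{The tropical limit}\label{sec-limit}

The cones $\ev_\Theta(\sigma_\Theta)$ are rational and finite in number. Outside finitely many further rational hyperplanes, their germs at $\cP_G$ do not change when $(l,\alpha,\cP)$ moves slightly. We may thus assume that these data are rational, and then integral by scaling.

For $u\in\ZZ^2$, write $t^u=(t^{u^x},t^{u^y})$. For complex $t$ with $|t|>1$, let $\CC F_t$ be the surface with $\lambda=t^l$ and $\beta=t^{-\alpha}$. Let $\cP_t$ be the constraints obtained from $\cP$ by replacing each coordinate $x$ with a non-zero constant times $t^x$. As algebraic objects, these data are meromorphic at $t=\infty$.

\begin{lem}\label{lem-limit}
Let $f_t$ be a family of solutions for $(\CC F_t,\cP_t)$, meromorphic at $t=\infty$. The dual graph of its stable limit carries a tropical solution $h$ with the following property. Near a point of a component $C_V$, with local coordinate $\zeta$,
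\begin{equation}\label{eq-local}
(z,w)=t^{h(V)}\zeta^{-u}\cdot(\text{unit}),
\end{equation}
where $u$ is the outgoing slope at a node or a puncture, and $u=0$ elsewhere.
\end{lem}

\begin{proof}
The projection of $f_t$ is a meromorphic map from the stable family to the Tate curve. It becomes holomorphic after blow-ups, which keep small neighbourhoods simply connected. So it lifts locally to the infinite cyclic cover, and $z$ is locally meromorphic. So is $w$, being a rational function times a quotient of theta functions of $z$.

Both functions are invertible outside the special fiber and the punctures, which gives \eqref{eq-local}. Changing the branch changes $h(V)$ by a power of $\varphi$. Thus $h(V)\in\TT F$ is well defined, and a lift of it to $\RR^2$ selects one branch along the whole of $C_V$. On $C_V$, the pair $t^{-h(V)}(z,w)$ restricts to meromorphic functions. Their divisors have degree zero, which is the balancing condition.

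At a node $\zeta\zeta'=t^{-\ell}$, formula \eqref{eq-local} gives $h(V')=h(V)+\ell u$. It also shows that $h$ meets $\cP$, and that for general $c$ the preimage of $t^c\in E$ has $|u^x|$ points for each crossing of an edge with the line $x=c$. Hence $h$ has degree $d_1$.
\end{proof}

We can now check the hypothesis of Proposition \ref{prop-invariance}. Only an exceptional problem with simple solutions needs an argument. Suppose that a bouquet passes through very general points of some surface. By \eqref{eq-ineq} each of its members solves its own problem, so it deforms with the data by Proposition \ref{prop-rigid}. The contact point $x$ of a member of degree $d$ satisfies $\cO(\delta d\,x)\simeq\cL^d$. The differences of the contact points are therefore torsion, and they remain zero. So bouquets exist for all data in a dense Zariski open set. Since $\delta>0$, the surface depends only on $E$, and this set contains $(\CC F_t,\cP_t)$ for suitable constants and large $t$. The tropical limits of the members have their ends on one vertical line. Merging these ends gives a non-simple solution, a contradiction.

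Thus $\Ncpx$ does not depend on the surface. Choose the constants so that $\cP_t$ is very general for one value of $t$. For all nearby values there are exactly $\Ncpx$ solutions, none with a first order deformation. This is a constructible condition, so it holds for all large $|t|$. After a base change, which only rescales the tropical data, the solutions form $\Ncpx$ families meromorphic at $t=\infty$. It remains to show that exactly $m(G)$ of them have a tropical limit of pattern $G$.

\subsection{Gluing rational curves}

Fix $G$. For each tree $T$, take a sphere with coordinate $\zeta$ and the following distinct points: $\infty$ for the free end, a point $a_j$ for every other end, and a second point $b_j$ for every cut end. These configurations form a product of spaces $M_{0,N}$. For a cut end, put
$$\eta_j=\frac{\zeta-a_j}{b_j-a_j}.$$
Let $\varepsilon$ be the largest value of $1/|\eta_j|$, over all cut ends $j$ and all points of the same configuration other than $a_j,b_j$. Since these values are cross-ratios, $\varepsilon$ extends continuously, with values in $[0,\infty]$, to the product of the $\overline M_{0,N}$. Fix a small $\varepsilon_0$, and let
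$$U=\{\varepsilon\leqslant\varepsilon_0\},\qquad U_0=\{\varepsilon=0\}.$$
Both sets are compact. The second is the locus where each pair $a_j,b_j$ lies on a component with only three special points. Let $U^\circ$ be the set of smooth configurations with $\varepsilon<\varepsilon_0$.

Over $U$, the discs $|\eta_j|<1/2\varepsilon$ are disjoint. Remove the discs $|\eta_j|<1$, and glue the boundary circles in pairs by $\eta_j\eta_{j'}=1$. The point $b_j=b_{j'}$ becomes the marked point $p_i$. We get a family of stable curves of genus $g$ over $U$.

At a point of $U_0$, the gluing only merges the three-pointed components of $b_j$ and $b_{j'}$ into one three-pointed component. The coordinates on $U$ are therefore the smoothing parameters of the nodes of the glued curve and the moduli of its components. So the Kodaira--Spencer map is bijective along $U_0$, and on all of $U$ if $\varepsilon_0$ is small.

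\begin{lem}\label{lem-glue}
Consider a point of $U^\circ$. Up to a constant in $(\CC^*)^2$ for each tree, there is a unique collection of holomorphic maps $f_T$ from the punctured pieces to $(\CC^*)^2$ such that:
\begin{itemize}[label=-]
\item $f_T=\prod_j(\zeta-a_j)^{-u_j}\exp(\rho_T)$, with $\rho_T$ holomorphic on the piece, punctures included;
\item $\gamma_j^{-1}f_T$ and $\gamma_{j'}^{-1}f_{T'}$ have a constant ratio along each glued circle.
\end{itemize}
If we normalize by $\rho_T(\infty)=0$, then $\rho_T$ is $O(\varepsilon)$, is holomorphic in the point of $U^\circ$, and does not depend on $t$.
\end{lem}

Here $\gamma_j$ acts as the corresponding power of the complex map $\varphi$. The first condition only prescribes the winding numbers on the circles and the orders at the punctures.

\begin{proof}
By the Cauchy formula, $\rho_T$ is uniquely a sum $\sum\rho_j$ over the cut ends of $T$, where $\rho_j$ is holomorphic for $|\eta_j|>1$, continuous up to the circle, and zero at $\infty$. Let $\|\rho\|$ be the largest sup norm of these functions. Near the circle $|\eta_j|=1$, we have
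$$\log f_T=\text{constant}-u_j\log\eta_j+\rho_j+\tau_j.$$
Here $\tau_j$ collects the terms coming from the other ends of $T$, and is normalized to vanish at $a_j$. It is holomorphic on the disc $|\eta_j|<1/2\varepsilon$, and is bounded there by $K(1+\|\rho\|)$, with $K$ depending only on $G$. By the Schwarz lemma,
$$|\tau_j|\leqslant2K\varepsilon(1+\|\rho\|)\quad\text{for }|\eta_j|\leqslant1.$$

In the gluing condition, the logarithms cancel by \eqref{eq-slopes}. The terms with positive powers of $\eta_j=1/\eta_{j'}$ are $\tau_j$ and $\rho_{j'}$. So the condition is equivalent to
$$\rho_{j'}=M_{j'}M_j^{-1}\tau_j\quad\text{for every cut end }j.$$
This is an equation $\rho=R\rho+\rho^0$, where the linear operator $R$ and the vector $\rho^0$ are $O(\varepsilon)$ and holomorphic in the parameters. Its unique solution is $\sum_{m\geqslant0}R^m\rho^0$.
\end{proof}

Fix the constant of each tree by the value $c_T\in(\CC^*)^2$ of $f_T$ at one of its points $b_j$. The values $f_T(b_j)$, and the $z$-coordinates at the fixed punctures, define a holomorphic map between manifolds of equal dimension
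$$\Phi:U^\circ\times\prod_T(\CC^*)^2\longrightarrow(\CC^*)^{4n+r}.$$
Let $\cP_{G,t}$ be the point of the target obtained by applying the $\gamma_j$ to the constraints $\cP_t$. Over this point the constant ratios are $1$, so the $f_T$ glue to a map to $\CC F_t$. For large $t$, the argument principle computes its degree by formula \eqref{eq-degree}, so this degree is $d_1$. Hence \emph{the points of $\Phi^{-1}(\cP_{G,t})$ are solutions}.

\subsection{The degree of the evaluation}

Let $\Log_t$ denote $\log|\cdot|/\log|t|$ in each coordinate.

\begin{lem}\label{lem-degree}
Let $B$ be a small open ball around $\cP_G$. For large $|t|$, the map $\Phi$ is proper over $Y_t=\Log_t^{-1}(B)$, and has degree $m(G)$ there. The projection of $\Phi^{-1}(Y_t)$ to $U$ tends to $U_0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Take a small closed polydisc centered at a point of $U$, with dual forest $\Theta$ and smoothing parameters $q_e$. The ratio of the values of $\prod(\zeta-a_j)^{-u_j}$ at two points of the configuration is a product of cross-ratios. It is thus a unit times $\prod q_e^{-u_e}$, the product running along the path between the two points. The factors $\exp(\rho_T)$ are bounded together with their inverses, so they extend to units by Riemann's theorem. Therefore, in the variables $(c_T,q_e^{-1})$, \emph{the map $\Phi$ is a unit times the monomial map with matrix $\ev_\Theta$}, and the unit does not depend on the $c_T$. In particular,
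\begin{equation}\label{eq-log}
\Log_t\Phi=\ev_\Theta\big(\Log_tc_T,\ \Log_tq_e^{-1}\big)+O(1/\log|t|).
\end{equation}

Cover $U$ by finitely many such polydiscs, with distinct centers. Choose $B$ so that its closure meets $\ev_\Theta(\sigma_\Theta)$ only if this cone contains $\cP_G$. By \eqref{eq-log}, only the polydiscs with $\cP_G\in\ev_\Theta(\sigma_\Theta)$ contribute to $\Phi^{-1}(Y_t)$ for large $|t|$.

For these polydiscs the $b_j$ are bivalent by Proposition \ref{prop-trop}(i), so the center lies in $U_0$. Since the polydiscs can be taken arbitrarily small, this proves the last claim, and keeps the preimage away from $\varepsilon=\varepsilon_0$. By Proposition \ref{prop-trop}(iii), the fiber of $\ev_\Theta$ over $\cP_G$ contains no half-line. So $\ev_\Theta$ is proper on $\sigma_\Theta$, and \eqref{eq-log} shows that $\Phi$ is proper over $Y_t$.

As $Y_t$ is connected, all regular values of $\Phi$ in it have the same number of preimages. We count those of $|t|^{\cP'}$, for a general $\cP'\in B$. By \eqref{eq-log}, a polydisc contributes only if $\cP'\in\ev_\Theta(\sigma_\Theta)$. Then $\Theta$ is maximal, $\ev_\Theta$ is invertible, and $\ev_\Theta^{-1}(\cP')$ has positive lengths. Each maximal type corresponds to a single point of $U_0$, which is the center of one of our polydiscs.

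Write the unit as $\exp(v)$, and multiply the variables $(c_T,q_e^{-1})$ by $\exp(\ev_\Theta^{-1}v)$. In these new coordinates $\Phi$ is exactly monomial. So there are $|\det\ev_\Theta|$ preimages, all regular, and they tend to the center as $t\to\infty$. By Lemma \ref{lem-det}, the total is $m(G)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For large $|t|$, the point $\cP_{G,t}$ lies in $Y_t$. It is a regular value. Indeed, a vector killed by $d\Phi$ is a first order deformation of a solution, hence a trivial one. Its component along $U$ vanishes because the Kodaira--Spencer map is injective, and the $c_T$ are coordinates of $\Phi$. By Lemma \ref{lem-degree}, the fibers $\Phi^{-1}(\cP_{G,t})$ form a covering of degree $m(G)$ of a punctured neighbourhood of $t=\infty$. After a base change, it has $m(G)$ branches.

Each branch is one of the $\Ncpx$ families of solutions. It approaches $U_0$, and it converges, since only finitely many points of $U_0$ give the stable limit of that family. It is thus an arc through a point of $U_0$, and it induces the stable model. By \eqref{eq-local}, its tropical limit has pattern $G$.

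Conversely, take a family $f_t$ whose tropical limit has pattern $G$. By Proposition \ref{prop-trop}(i), its stable limit has rational components, and each $p_i$ lies on a component with three special points. So it is the glued curve over a unique point of $U_0$, with a unique identification respecting the labels of $G$. By universality, the family of curves is induced by a unique arc through this point. By \eqref{eq-local}, the lift of each tree to $\RR^2$ lifts $f_t$ on the corresponding piece to $(\CC^*)^2$, with winding numbers $-u_j$ and with the values $\cP_{G,t}$. These lifts are the maps of Lemma \ref{lem-glue}, by uniqueness. So $f_t$ comes from exactly one branch. Summing over $G$ gives $\Ncpx=\sum_Gm(G)$.

Finally, consider reducible curves, with no component in $E_0\cup E_\infty$. The number $g+k-1$ is additive over the components. Each component meets at most that many constraints, by \eqref{eq-ineq} and by its tropical version in the proof of Proposition \ref{prop-trop}. Hence each meets exactly that many. Both counts are therefore the same sum, over the distributions of the constraints and of the discrete data, of products of irreducible counts. In (ii), no factor is exceptional. In (i), either all factors of a product have only simple solutions, or one factor has no tropical solution and vanishes on both sides. The irreducible case concludes the proof.
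\end{proof}

\section{Examples}\label{sec-examples}

Both examples have $\delta=1$. In this cylinder, the segment $[0,l]\times\{c\}$ closes up to a tropical curve of bidegree $(1,0)$, with one bottom end on the line $x=0$. The abscissa of this end cannot move, and this is the source of the non-simple solutions.

\begin{expl}\label{ex-absolute}
Consider the absolute problem with $g=3$ and bidegree $(3,0)$, so that $n=5$. Choose $0<x_1<x_2<x_3$ with sum $l$. Take the graph of a function on $[0,l]$ with successive slopes $-2,-1,0,1$ and corners at the $x_i$, and add a bottom end at each corner. It closes up to a cycle whose slope drops by $2$ at $x=0$. Place two curves of bidegree $(1,0)$ above it, and stop both their ends at this corner.

The result is a tropical curve of genus $3$ and bidegree $(3,0)$ with a quadrivalent vertex. Mark one point on each of the three cycles and on two of the ends. By adjusting the three heights and two of the $x_i$, the curve can be moved through any nearby configuration. So non-simple solutions occur for generic $\cP$, contrary to the lemma that opens \cite[\S4.2]{Blo}.

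They cannot be ignored. When the cut points are moved, the two vertical edges get different abscissae, and we obtain a forest of multiplicity $1$ that comes from no simple solution. By Theorem \ref{thm-main}(ii), the simple solutions add up to strictly less than $\Ncpx$.
\end{expl}

\begin{expl}\label{ex-exceptional}
Take $g=2$, bidegree $(2,0)$, and one free tangency of order $2$ with $E_0$, so that $n=2$. Let $\theta$ be the section of $\cL$, and take its zero as the origin of $E$. A curve of this class disjoint from $E_\infty$ has an equation $w^2+c_1\theta w+c_2b=0$, with $b\in H^0(\cL^2)$. The tangency forces $b$ to have a double zero. Up to a scalar, $b$ is thus $\theta^2$ or $\theta^2(\wp-e_i)$, where $e_1,e_2,e_3$ are the values of $\wp$ at the points of order $2$.

In each of the four cases, the two point constraints determine $(c_1,c_2)$. The first curve is a union of two sections. For the other three, the discriminant has two simple zeros, so they are smooth of genus $2$. Hence $\Ncpx=3$.

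On the tropical side, a trivalent vertex adjacent to an end of weight $2$ has even multiplicity, and $I=1$. The count of simple solutions and the perturbed count are both even, so neither equals $\Ncpx$.
\end{expl}

\end{document}
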